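# Maximin Share Existence is $\Delta_2^P$-complete for Three or More Agents: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

The maximin share (MMS) is a standard fairness benchmark for indivisible items, but it cannot always be given to all agents at once. Gupta and Seetharaman recently proved that deciding whether it can is $\Delta_2^P$-complete for additive goods, even with five agents. Their proof needs a detailed analysis of a matrix of Kurokawa, Procaccia, and Wang, and a chain of reductions to a lexicographic version of 4-Partition.

We give a short proof that needs neither. It is a single explicit reduction from Krentel's lexicographic satisfiability problem, and it uses no other outside result. It works for every fixed number $n\ge 3$ of agents, which is optimal because two agents always admit an MMS allocation. A change of sign gives the same theorem for chores.

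## 1 Introduction

When items cannot be split, an agent cannot always be promised a proportional part of their value. Budish [Bud11] proposed promising her what she could secure by dividing the items herself and choosing last.

Let $[n]=\{1,\dots,n\}$ be the agents and let $M$ be a finite set of items. Agent $i$ has an additive valuation $v_i$. The items are *goods* if all values are nonnegative, and *chores* if all are nonpositive. The *maximin share* of agent $i$ is
$$
\mathrm{MMS}_i=\max_{(X_1,\dots,X_n)}\ \min_{j\in[n]} v_i(X_j),
$$
where the maximum ranges over the partitions of $M$ into $n$ bundles. An *allocation* is such a partition $(A_1,\dots,A_n)$ in which agent $i$ receives $A_i$. It is an *MMS allocation* if $v_i(A_i)\ge \mathrm{MMS}_i$ for all $i$.

Bouveret and Lemaître [BL16] asked how hard it is to decide whether an MMS allocation exists. For two agents one always does [BL16], whereas for three or more it may not [PW14, KPW18]. Lonc and Truszczynski [LT20] placed the problem in $\Delta_2^P=\mathsf P^{\mathsf{NP}}$. Gupta and Seetharaman [GS26] proved the matching lower bound, with five agents. This paper gives a simpler proof of their theorem.

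### 1.1 Our contributions

**Theorem 1.1.** *For every fixed $n\ge3$, it is $\Delta_2^P$-complete to decide whether an instance with $n$ agents and additive goods has an MMS allocation. The same holds when $n$ is part of the input.*

The case $n=5$ is the main theorem of [GS26]. To our knowledge the case $n=3$ is new; for three agents, [GS26] proves weak co-NP-hardness. Table 1 compares the two proofs.

| Step | [GS26] | This paper |
|---|---|---|
| Source problem | Lexicographic 4-Partition, reached from LexMaxSAT through promise SAT, 3-SAT, and 3-dimensional matching | LexMaxSAT itself |
| Rigidity of the core | Eight properties of a numerical matrix, then an induction with five cases | One paragraph (Lemma 5.2) |
| Scaling | Separate scales for the core, feasibility, and optimality | Powers of one base (Lemma 5.1) |
| Number of agents | Five | Any $n\ge3$ |
| Chores | A separate reduction | A change of sign |

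*Table 1: The two proofs side by side.*

The price is a larger core, with $n^n$ goods instead of 19. This is a constant, and the proof never examines these goods one by one. As in the main reduction of [GS26], the values are written in binary. We do not reprove that paper's separate results on strong co-NP-hardness and inapproximability.

**Structure of the paper.** Section 2 outlines the argument, Section 3 credits the ideas it borrows, and Section 4 fixes notation. Section 5 proves two lemmas, and Section 6 uses them to prove Theorem 1.1. Section 7 treats chores.

## 2 Technical overview

**Constraints.** Suppose that we add a large multiple of one additive function to every valuation. If this function can be split equally among the bundles, then every MMS allocation must split it equally. In this way we can impose linear equations on all bundles, and use small terms of either sign to express the agents' preferences.

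**A no-instance.** Take the points of the grid $[n]^n$ as goods. Linear equations can force the bundles to be the $n$ parallel slices in one of the $n$ directions. Let agent $i$ be indifferent among the slices in direction $i$, and let her reject the first two slices in every other direction. Whichever direction is used, its first two slices are acceptable to only one agent. So there is no MMS allocation.

**$\Delta_2^P$-hardness.** We add goods for the wires of a circuit, to be divided between the first two slices. Further equations force the goods placed with the first slice to describe a run of the circuit. We then change the preferences for direction 1 in two places. Agent 1 values the first slice according to the output of the run, so her maximin share records the largest possible output. Agent 2 accepts the second slice if the output is odd. An MMS allocation now exists exactly when the largest output is odd.

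## 3 Other Related Work

The plan of the reduction comes from [GS26]. There too, puzzle goods are attached to a rigid core, one agent's maximin share records a lexicographic optimum, and another agent checks its last bit.

The use of large common values with small individual perturbations goes back to Procaccia and Wang [PW14], whose counterexample for general $n$ also has exponentially many goods. The device recurs in [KPW18, FST21, EG26]. Cutting an array of goods in different directions for different agents is likewise an idea from this line of work. In particular, Hosseini and Searns [HS21] construct tensors whose only partitions into parts of equal sum consist of parallel slices. We obtain such rigidity from the linear equations that slices satisfy, so no numerical entries have to be designed.

Three further devices are standard: writing a gate as a 0/1 equation with a slack variable, packing equations into the digits of one number, and adding two items to turn a subset-sum condition into an equal split. For the last two, see Karp [Kar72].

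**Independent work.** According to [GS26], a preliminary manuscript of de Haan [dH26] reports $\Delta_2^P$-completeness for four agents with three distinct valuations, using a different no-instance. We know that manuscript only through this account, and we do not use it.

## 4 Preliminaries

**Additive functions.** A function $f$ on subsets of $M$ is additive if $f(X)=\sum_{g\in X}f(g)$. For an item $g$, let $\mathbf 1_g$ be the additive function with $\mathbf 1_g(X)=1$ if $g\in X$, and $\mathbf 1_g(X)=0$ otherwise. All partitions have $n$ bundles. Input values are written in binary. We take them to be integers, since clearing denominators does not change the MMS allocations.

**The source problem.** An instance of LexMaxSAT is a Boolean formula $\varphi(x_1,\dots,x_k)$ with $k\ge1$. It is a yes-instance if $\varphi$ is satisfiable and its lexicographically largest satisfying assignment has $x_k=1$.

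**Theorem 4.1** (Krentel [Kre88]). *LexMaxSAT is $\Delta_2^P$-complete under polynomial-time many-one reductions.*

**Membership.** We include the known upper bound for completeness.

**Proposition 4.2** ([LT20]). *For additive goods or chores, and any number of agents, MMS existence is in $\Delta_2^P$.*

*Proof.* The statement $\mathrm{MMS}_i\ge q$ is certified by a partition. Binary search with an NP oracle therefore finds all maximin shares in polynomial time. One more query asks whether some allocation meets them all. ∎

## 5 Balanced partitions and the grid core

### 5.1 Imposing linear constraints

Let $h_1,\dots,h_r$ (the *constraints*) and $u_1,\dots,u_n$ (the *utilities*) be integer-valued additive functions on $M$, of arbitrary sign. Call a partition *balanced* if each $h_t$ takes the value $h_t(M)/n$ on every bundle. Assume that a balanced partition exists, and define
$$
\mu_i=\max_{(X_1,\dots,X_n)\text{ balanced}}\ \min_{j\in[n]}u_i(X_j).
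$$
Let $L=1+\max_f\sum_{g\in M}|f(g)|$, where $f$ ranges over the constraints and the utilities. Give agent $i$ the valuation
$$
v_i=u_i+\sum_{t=1}^r L^t h_t. \tag{5.1}
$$

**Lemma 5.1.** *The valuations (5.1) have the following properties.*

1. *If $h_1(g),\dots,h_r(g)$ are not all zero, then $v_i(g)$ has the sign of the last nonzero one.*
2. *An allocation $(A_1,\dots,A_n)$ is an MMS allocation if and only if it is balanced and $u_i(A_i)\ge\mu_i$ for all $i$.*

*Proof.* A sum $\sum_{t=0}^r e_tL^t$ with integer coefficients $|e_t|<L$ has the sign of its last nonzero coefficient, because $(L-1)(1+L+\dots+L^{t-1})<L^t$. This proves (1).

For (2), let $\tau=\sum_t L^th_t(M)/n$. Every bundle $Y$ of a balanced partition has $v_i(Y)=\tau+u_i(Y)$. Now take an unbalanced partition, and let $h_t$ be the last constraint that it splits unequally. One of its bundles $X$ has $h_t(X)<h_t(M)/n$. For every $Y$ as above, we then have $h_t(X)<h_t(Y)$, and $h_s(X)=h_s(Y)$ for all $s>t$. Also, $|f(X)-f(Y)|<L$ for every constraint or utility $f$. The sign rule gives $v_i(X)<v_i(Y)$ for all $i$.

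So every unbalanced partition contains a bundle that all agents rank strictly below every bundle of every balanced partition. It follows that $\mathrm{MMS}_i=\tau+\mu_i$, and that no unbalanced allocation is an MMS allocation. For a balanced allocation, the condition $v_i(A_i)\ge\mathrm{MMS}_i$ reads $u_i(A_i)\ge\mu_i$. ∎

### 5.2 The grid core

The *core* is the grid $K=[n]^n$. For $d,j\in[n]$, the $j$-th *slice* in *direction* $d$ is
$$
K_{d,j}=\{p\in K: p_d=j\}.
$$
Let $o=(n,\dots,n)$, and let $g_{d,j}$ be the point obtained from $o$ by setting coordinate $d$ to $j$. Define
$$
\delta_{d,j}=\mathbf 1_{g_{d,j}}-\mathbf 1_o .
$$
For $j<n$, the points $g_{d,j}$ and $o$ differ in coordinate $d$ only. Hence
$$
\delta_{d,j}\text{ equals } 1 \text{ on } K_{d,j},\quad -1\text{ on }K_{d,n},\quad\text{and }0\text{ on every other slice.} \tag{5.2}
$$

**Lemma 5.2.** *A set $X\subseteq K$ is a slice if and only if $|X|=n^{n-1}$ and*
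$$
\mathbf 1_p(X)=\mathbf 1_o(X)+\sum_{d=1}^n\delta_{d,p_d}(X)\qquad\text{for all }p\in K. \tag{5.3}
$$

*Proof.* Let $X$ be a slice in direction $e$. It has $n^{n-1}$ points, and membership in $X$ depends only on coordinate $e$. So the terms with $d\ne e$ vanish, and the right side of (5.3) equals $\mathbf 1_{g_{e,p_e}}(X)=\mathbf 1_p(X)$.

Conversely, assume both conditions. Let $\omega_d=\max_j\delta_{d,j}(X)-\min_j\delta_{d,j}(X)$, which is a nonnegative integer. The coordinates of $p$ vary independently, so the largest and smallest values of the right side of (5.3) differ by $\omega_1+\dots+\omega_n$. The left side is always $0$ or $1$, so at most one $\omega_d$ is nonzero. Membership in $X$ therefore depends on at most one coordinate, which means that $X$ is a union of parallel slices. By its size, it is a single slice. ∎

## 6 $\Delta_2^P$-hardness

Fix $n\ge3$. Let $\varphi(x_1,\dots,x_k)$ be an instance of LexMaxSAT, and put $W=2^k$. Build a polynomial-size circuit of two-input NAND gates, with inputs $x_1,\dots,x_k$, that computes
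$$
y_j=x_j\wedge\varphi(x_1,\dots,x_k)\quad(j\in[k])\qquad\text{and}\qquad z=\neg y_k .
$$
Its *wires* are its inputs and the outputs of its gates. Every input feeds at least one gate.

Let $\mathrm{OPT}$ be the largest value of the binary number $y_1\cdots y_k$ over all inputs. This number is $x_1\cdots x_k$ for a satisfying input and $0$ otherwise. Hence $0\le\mathrm{OPT}<W$, and
$$
\varphi\text{ is a yes-instance}\iff\mathrm{OPT}\text{ is odd}. \tag{6.1}
$$

### 6.1 Construction

#### 6.1.1 Goods

The set of goods is the disjoint union $M=K\cup P$. The set $P$ of *puzzle goods* has one good for each wire and one *slack* good for each gate.

To a gate with input wires $a,b$ (possibly equal), output wire $c$, and slack good $s$, we associate the *gate function*
$$
\gamma=\mathbf 1_a+\mathbf 1_b+2\cdot\mathbf 1_c+\mathbf 1_s .
$$
Note that $\gamma(P)=5$, and that every puzzle good has positive value under some gate function.

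Call $S\subseteq P$ a *run* if $\gamma(S)=3$ for every gate function $\gamma$. Given bits $a$ and $b$, the equation $a+b+2c+s=3$ has exactly one solution in bits $c$ and $s$, and in this solution $c=1$ if and only if $a+b\le1$. That is, $c=\mathrm{NAND}(a,b)$. So runs correspond one-to-one to inputs of the circuit, and a run contains exactly those wires that carry a $1$.

Define $\operatorname{score}=\sum_{j=1}^k2^{k-j}\,\mathbf 1_{y_j}$. Then $\mathrm{OPT}$ is the largest score of a run, and every run $S$ satisfies
$$
z\notin S\iff\operatorname{score}(S)\text{ is odd}. \tag{6.2}
$$

#### 6.1.2 Constraints

The list $h_1,\dots,h_r$ consists of the following functions, in this order:

- **(H1)** $\gamma-3\cdot\mathbf 1_{(1,\dots,1)}-2\cdot\mathbf 1_{(2,\dots,2)}$, for each gate function $\gamma$;
- **(H2)** $\mathbf 1_p-\mathbf 1_o-\sum_{d=1}^n\delta_{d,p_d}$, for each $p\in K$;
- **(H3)** $\sum_{p\in K}\mathbf 1_p$.

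The functions in (H1) and (H2) take the value $0$ on the whole set $M$. So a partition is balanced exactly when every bundle has value $0$ under these functions and contains $n^{n-1}$ core goods.

#### 6.1.3 Valuations

Each agent has an additive *bonus* function, which is zero on core goods:
$$
\beta_1=\operatorname{score},\qquad\beta_2=\mathbf 1_z,\qquad\beta_i=0\quad(i\ge3).
$$
Thus $0\le\beta_i(X)<W$ for every $X\subseteq M$.

Agent $i$ also has *penalties* for the first two slices of each direction $d$:
$$
\bigl(\pi_i(d,1),\,\pi_i(d,2)\bigr)=
\begin{cases}
(W,\ 0)&\text{if } d=1,\ i=1,\\
(2W,\ 1)&\text{if } d=1,\ i=2,\\
(0,\ 0)&\text{if } d=i\ge2,\\
(2W,\ 2W)&\text{otherwise.}
\end{cases}
$$
Her utility is
$$
u_i=\beta_i-\sum_{d=1}^n\bigl(\pi_i(d,1)\,\delta_{d,1}+\pi_i(d,2)\,\delta_{d,2}\bigr),
$$
and her valuation $v_i$ is given by (5.1).

### 6.2 Analysis

#### 6.2.1 Structure of the balanced partitions

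**Lemma 6.1.** *Up to the order of the bundles, the balanced partitions are exactly*
$$
\Pi(d,S)=\bigl(K_{d,1}\cup S,\ \ K_{d,2}\cup(P\setminus S),\ \ K_{d,3},\ \dots,\ K_{d,n}\bigr),
$$
*where $d\in[n]$ and $S$ is a run.*

*Proof.* By Lemma 5.2, a partition splits (H2) and (H3) equally if and only if the core goods in each bundle form a slice. Slices in different directions intersect, so these slices must be $K_{d,1},\dots,K_{d,n}$ for a single $d$. Let $X_j$ be the bundle containing $K_{d,j}$.

We have $(1,\dots,1)\in X_1$ and $(2,\dots,2)\in X_2$. So (H1) is split equally if and only if every gate function satisfies
$$
\gamma(X_1)=3,\qquad\gamma(X_2)=2,\qquad\gamma(X_j)=0\quad(j\ge3).
$$
The first condition says that $S=X_1\cap P$ is a run. The third says that $X_3,\dots,X_n$ contain no puzzle goods. The second follows from the other two, because $\gamma(P)=5$. ∎

In particular, balanced partitions exist, so Lemma 5.1 applies. Since $n\ge3$, (5.2) gives the following utilities for the bundles of $\Pi(d,S)=(X_1,\dots,X_n)$:
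$$
\begin{aligned}
u_i(X_1)&=\beta_i(S)-\pi_i(d,1), &\qquad u_i(X_j)&=0\quad(2<j<n),\\
u_i(X_2)&=\beta_i(P\setminus S)-\pi_i(d,2), & u_i(X_n)&=\pi_i(d,1)+\pi_i(d,2).
\end{aligned} \tag{6.3}
$$
Every bonus is less than $W$. Hence, for $j\in\{1,2\}$,
$$
\pi_i(d,j)=2W\ \Longrightarrow\ u_i(X_j)<-W. \tag{6.4}
$$

#### 6.2.2 The agents' shares

**Lemma 6.2.** *We have $\mu_1=\mathrm{OPT}-W$, and $\mu_i=0$ for $i\ge2$. In particular, $\mu_i\ge-W$ for all $i$.*

*Proof.* First consider agent $i$ and a partition $\Pi(i,S)$ in her own direction. We read her utilities from (6.3).

- If $i=1$, the first bundle has utility $\operatorname{score}(S)-W<0$, and the others have nonnegative utility. The best minimum over all runs $S$ is therefore $\mathrm{OPT}-W$.
- If $i\ge2$, all bundles have nonnegative utility, and the last has utility $0$. The minimum is $0$.

Both values are at least $-W$. In any direction $d\ne i$ we have $\pi_i(d,1)=2W$, so by (6.4) the minimum is less than $-W$. ∎

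#### 6.2.3 Correctness of the reduction

**Lemma 6.3.** *The instance has an MMS allocation if and only if $\mathrm{OPT}$ is odd.*

*Proof.* By Lemmas 5.1 and 6.1, an MMS allocation is an assignment of the bundles $X_1,\dots,X_n$ of some $\Pi(d,S)$ in which each agent $i$ gets utility at least $\mu_i$.

Suppose that $\mathrm{OPT}$ is odd, and let $S$ be a run of score $\mathrm{OPT}$. By (6.2), $z\in P\setminus S$. Give the $i$-th bundle of $\Pi(1,S)$ to agent $i$. By (6.3), agent 1 gets utility $\mathrm{OPT}-W$, agent 2 gets $1-1=0$, and every other agent gets at least $0$. By Lemma 6.2, this is an MMS allocation.

Conversely, suppose that some $\Pi(d,S)$ yields an MMS allocation. By (6.4) and Lemma 6.2, no agent receives a bundle for which her penalty is $2W$. Every agent other than $d$ has this penalty for $X_1$, so $X_1$ goes to agent $d$. Then $X_2$ goes to an agent $i\ne d$ with $\pi_i(d,2)\ne2W$. The only such case is $d=1$ and $i=2$.

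Agent 1 thus receives $X_1$, and her share requires $\operatorname{score}(S)-W\ge\mathrm{OPT}-W$. Since $S$ is a run, $\operatorname{score}(S)=\mathrm{OPT}$. Agent 2 receives $X_2$, and her share requires $\mathbf 1_z(P\setminus S)-1\ge0$. So $z\notin S$, and $\mathrm{OPT}$ is odd by (6.2). ∎

*Proof of Theorem 1.1.* We first check that the items are goods. On a core good, the last nonzero constraint is (H3), which equals $1$. On a puzzle good, (H2) and (H3) vanish, while the constraints in (H1) are nonnegative and not all zero. By Lemma 5.1(1), every value $v_i(g)$ is a positive integer.

Next we check the size. If the circuit has $G$ gates, there are $n^n+k+2G$ goods and $r=G+n^n+1$ constraints. Since $n$ is fixed, $L=O(W)$. Every value is less than $L^{r+1}$, and so has $O(rk)$ bits. The instance can therefore be computed in polynomial time.

By (6.1) and Lemma 6.3, this is a many-one reduction from LexMaxSAT. Theorem 4.1 gives $\Delta_2^P$-hardness for each fixed $n\ge3$, and hence also when $n$ is part of the input. Membership is Proposition 4.2. ∎

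## 7 Results in the Chores Setting

**Corollary 7.1.** *Theorem 1.1 also holds for additive chores.*

*Proof.* In the construction, replace every constraint $h_t$ by $-h_t$. The balanced partitions and the utilities do not change, so by Lemma 5.1(2) neither do the MMS allocations. By Lemma 5.1(1), all item values are now negative. Membership is again Proposition 4.2. ∎

## 8 Future Directions

Theorem 1.1 determines the complexity of MMS existence for every fixed number of agents. The reduction relies on differences in value that are exponentially small relative to the shares, so it says little about approximation. It would be interesting to know how hard it is to decide whether every agent can receive a fixed fraction $\alpha<1$ of her maximin share. Another question is whether Lemma 5.1 has a useful analogue for other share-based fairness notions.

## Declaration of Generative AI Use

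This paper, including its proofs, was written by an AI model.
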